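# Optimal copula expansions of measure-inducing quasi-copulas in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stopar proved that a bivariate quasi-copula induces a signed measure if and only if it is the sum of a series $\sum\gamma_nC_n$ of multiples of copulas converging in total variation. We prove this in every dimension and determine exactly which coefficient sequences can be used. In particular, every conditionally convergent series with sum $1$ works for all measure-inducing quasi-copulas. For arbitrary prescribed coefficients we construct a single expansion whose error after every number of terms is the least possible, up to a factor depending only on the dimension. The error is expressed through $d$ functions of one variable computed from the quasi-copula, and we determine which $d$-tuples of functions occur. We also construct expansions whose partial sums are all multiples of quasi-copulas.

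## 1. Introduction

Let $I=[0,1]$, let $\lambda$ be Lebesgue measure on $I$, and let $d\ge2$. A *$d$-quasi-copula* is a function $Q:I^d\to I$ that

- vanishes when some coordinate is $0$,
- equals $x_i$ when all other coordinates are $1$, and
- is nondecreasing and $1$-Lipschitz in each variable.

The $Q$-volume $V_Q(R)$ of a box $R$ is the usual alternating sum of the values of $Q$ at its vertices. A *copula* is a quasi-copula all of whose volumes are nonnegative. We call $Q$ *measure-inducing* if there is a finite signed Borel measure $\mu_Q$ on $I^d$ with $\mu_Q([0,x])=Q(x)$ for all $x\in I^d$.

We identify each copula with its probability measure. We write $\Pi$ for the product copula, $\eta^\pm$ for the Jordan parts of a measure $\eta$, and $\|\eta\|$ for its total variation norm. For real $x$ we put $x_\pm=\max\{\pm x,0\}$.

### Previous results

Not every quasi-copula is measure-inducing [4, 5]. Characterizing those that are is Problem 4 of the survey [2]. The strongest results on this problem that I know of are bivariate.

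- **Dolinar, Kuzma and Stopar [3]** characterized the bivariate quasi-copulas that are finite linear combinations of copulas, and showed that some measure-inducing quasi-copulas are not of this form. They also expanded every bivariate quasi-copula in a *uniformly* convergent series $\sum\gamma_nC_n$ whose partial sums are multiples of quasi-copulas. They explicitly left aside the question of optimality.
- **Stopar [7, Theorem 1]** proved that a bivariate quasi-copula $Q$ is measure-inducing if and only if there are real numbers $\gamma_n$ and copulas $C_n$ such that $\sum\gamma_nC_n$ converges uniformly to $Q$ and converges in total variation as a series of measures. The coefficients depend on $Q$, and no rate of convergence is given. He also showed that the marginals of $\mu_Q^\pm$ are absolutely continuous, and he asked for a characterization in operationally simpler terms.

In the background is the classical correspondence between signed measures and right-continuous functions of bounded Hardy–Krause variation; see [1]. Expansions with prescribed coefficients were studied by Temlyakov [8] in uniformly smooth Banach spaces, a class that does not include our space of measures.

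### New results

For $J\subseteq I$ and a box $R\subseteq I^{d-1}$, let $J\times_iR$ be their product with $J$ in the $i$-th position. The function $x\mapsto V_Q([0,x]\times_iR)$ is Lipschitz. Let $v_{i,R}$ be its a.e. derivative. Let $\mathcal D_n$ be the family of dyadic cubes of side $2^{-n}$ in $I^{d-1}$. Define the *slice functions* of $Q$ by
$$
f_i=\sup_n\sum_{R\in\mathcal D_n}(v_{i,R})_-\,,\qquad i=1,\dots,d .
$$
For $d=2$, $f_1(x)$ is the total decrease of $y\mapsto\partial_1Q(x,y)$ along the dyadic rationals. Put
$$
T(t)=\sum_{i=1}^d\int_0^1(f_i-t)_+\,d\lambda\quad(t\ge0),\qquad \beta=\max_i\|f_i\|_{L^\infty}\in[0,\infty].
$$
For a real sequence $(\gamma_n)_{n\ge1}$ put
$$
s_n=\sum_{k\le n}\gamma_k,\qquad \Gamma_n=\sum_{k\le n}(\gamma_k)_- .
$$

**Theorem A (characterization).** *Let $Q$ be a $d$-quasi-copula and $(\gamma_n)$ a real sequence. The following are equivalent.*

1. *There are copulas $C_n$ such that $\sum\gamma_nC_n$ converges uniformly to $Q$ and converges in total variation as a series of measures.*
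2. *$Q$ is measure-inducing, $\sum\gamma_n=1$, and $\sum(\gamma_n)_-\ge\beta$.*

*Moreover, $Q$ is measure-inducing if and only if $f_i\in L^1$ for one index $i$, equivalently for all $i$.*

The inequality in (2) is read in $[0,\infty]$, so it holds for every conditionally convergent series. For example, in every dimension, $Q$ is measure-inducing if and only if
$$
Q=\frac1{\log2}\Big(C_1-\frac{C_2}2+\frac{C_3}3-\cdots\Big)
$$
in total variation for some copulas $C_n$. The criterion $f_i\in L^1$ is a slicewise form of the classical bounded variation criterion. The substance of Theorem A is the equivalence of (1) and (2), which follows from our main result.

**Theorem B (optimal expansions).** *Let $Q$ be a measure-inducing $d$-quasi-copula and $(\gamma_n)$ any real sequence. There are copulas $C_1,C_2,\dots$ such that, for every $n$,*
$$
\Big\|\mu_Q-\sum_{k\le n}\gamma_kC_k\Big\|\le|1-s_n|+(4d+6)\,T(\Gamma_n).\tag{1}
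$$
*On the other hand, all copulas $D_1,\dots,D_n$ satisfy*
$$
\Big\|\mu_Q-\sum_{k\le n}\gamma_kD_k\Big\|\ge\max\Big\{|1-s_n|,\ \frac{T(\Gamma_n)}d\Big\}.\tag{2}
$$

Thus every partial sum of one fixed series has error within a factor $4d^2+6d+1$ of the best possible with the same coefficients. This holds even though the competing copulas may be chosen anew for each $n$.

At some cost in the rate, the approximations can be kept inside the class of quasi-copulas.

**Theorem C (quasi-copula partial sums).** *Let $Q$ be a measure-inducing $d$-quasi-copula.*

1. *For every $t\ge\|\mu_Q^-\|$ there are copulas $A,B$ such that $Q_t=(1+t)A-tB$ is a quasi-copula and*
$$
\|\mu_Q-\mu_{Q_t}\|\le\frac{2+4t}{t-r}\,T(r)\qquad(0\le r<t).
$$
2. *Let $\sum\gamma_n=1$ and $\sum|\gamma_n|=\infty$. There are copulas $C_n$ such that each $S_n=\sum_{k\le n}\gamma_kC_k$ is $s_n$ times a quasi-copula and, for all large $n$,*
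$$
\|\mu_Q-S_n\|\le12\,T(\Gamma_n/16)+(2+\|\mu_Q\|)\sup\{|1-s_k|:\Gamma_k\ge\Gamma_n/4\}.
$$
*The right side tends to $0$.*

We shall see that $f_i$ is the density of the $i$-th marginal of $\mu_Q^-$. Our last theorem is therefore a complete converse to Stopar's absolute continuity result. It also describes all the error rates that occur in Theorem B.

**Theorem D (realization).** *Functions $\varphi_1,\dots,\varphi_d$ are a.e. the slice functions of some measure-inducing $d$-quasi-copula if and only if they are a.e. nonnegative, integrable, and have equal integrals.*

The proofs use only standard measure theory and do not rely on [3] or [7].

**Conventions.** Measures are finite, signed and Borel. We write $\pi_i\eta$ for the $i$-th marginal of $\eta$, and
$$
\mathcal M_c=\{\eta:\ \pi_i\eta=c\lambda\text{ for all }i\}.
$$
The copulas are exactly the positive elements of $\mathcal M_1$, and $\mu_Q\in\mathcal M_1$. We often use the following fact: if $\eta=\eta'-\eta''$ with $\eta',\eta''\ge0$, then $\eta^+\le\eta'$ and $\eta^-\le\eta''$.

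## 2. The slice functions

**Lemma 1.** *If $f_i\in L^1$ for some $i$, then $Q$ is measure-inducing. If $Q$ is measure-inducing, then for all $i$*
$$
\pi_i(\mu_Q^-)=f_i\lambda,\qquad \pi_i(\mu_Q^+)=(1+f_i)\lambda .\tag{3}
$$

*Proof.* Suppose that $\mu=\mu_Q$ exists. The restriction of $\mu$ to a hyperplane $\{x_j=c\}$ has zero distribution function, by the continuity of $Q$ or, if $c=0$, by the boundary condition. These hyperplanes are therefore $|\mu|$-null. Hence $v_{i,R}\lambda=\mu(\,\cdot\times_iR)$, and so $(v_{i,R})_-\lambda\le\mu^-(\,\cdot\times_iR)$. Summing over $R\in\mathcal D_n$ and taking the supremum over $n$ gives
$$
f_i\lambda\le\pi_i(\mu^-).\tag{4}
$$

Now suppose only that $f_i\in L^1$ for some $i$. Let $\eta_n$ spread the mass $V_Q(S)$ uniformly over each dyadic cube $S\subseteq I^d$ of side $2^{-n}$. Since $V_Q(J\times_iR)=\int_Jv_{i,R}$, we have $\|\eta_n^-\|\le\int f_i$. Also $\eta_n(I^d)=1$, so $\|\eta_n\|\le1+2\int f_i$. A subsequence converges weak\* to a measure $\mu$ with $\|\mu\|\le1+2\int f_i$.

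The distribution function of $\eta_n$ is the multilinear interpolant of $Q$ on the dyadic grid, so it converges uniformly to $Q$. For $\chi\in C_c(\mathbb R^d)$ and any measure $\eta$ on $I^d$, Fubini's theorem gives
$$
\int_{\mathbb R^d}\chi(y)\,\eta\{x:x\le y\}\,dy=\int_{I^d}\Big(\int_{y\ge x}\chi(y)\,dy\Big)d\eta(x).
$$
The inner integral on the right is continuous in $x$. Passing to the limit, we find $\mu\{x:x\le y\}=Q(\bar y)$ for a.e. $y\in\mathbb R^d$, where $\bar y$ is the point of $I^d$ nearest to $y$. Both sides are right-continuous, so they agree everywhere. Thus $\mu=\mu_Q$, and
$$
\|\mu^-\|=\tfrac12(\|\mu\|-1)\le\int f_i .\tag{5}
$$

Finally, if $Q$ is measure-inducing, (4) shows that every $f_i$ is integrable, and then (5) forces equality in (4). The formula for $\mu_Q^+$ follows from $\pi_i\mu_Q=\lambda$. ∎

For measure-inducing $Q$, the function $T$ is therefore finite, continuous and nonincreasing, and it tends to $0$. Also, $T(t)=0$ exactly when $t\ge\beta$.

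## 3. Three tools

Say that a measure $\eta$ has *cost at most $t$* if $\pi_i(\eta^-)\le t\lambda$ for all $i$. The next lemma is a $d$-dimensional form of the mass domination principle of [3].

**Lemma 2.** *Let $c,t\ge0$. If $\eta\in\mathcal M_c$ has cost at most $t$, then $\eta=(c+t)A-tB$ for some copulas $A,B$.*

*Proof.* The positive measures $\xi_i=t\lambda-\pi_i(\eta^-)$ have a common mass $z$. Put $\xi=z^{1-d}\,\xi_1\otimes\dots\otimes\xi_d$, or $\xi=0$ if $z=0$. Then $\eta^++\xi\in\mathcal M_{c+t}$ and $\eta^-+\xi\in\mathcal M_t$ are positive, and their difference is $\eta$. ∎

A *chain* is a nondecreasing family $(a(t))_{t\ge0}$ of positive measures with $a(t)\in\mathcal M_t$. For any $t,t'\ge0$, the difference $a(t')-a(t)$ is $t'-t$ times a copula. In particular, it has norm $|t'-t|$.

**Lemma 3.**

(a) *Given chains $a,b$ and a real sequence $(\gamma_n)$, there are copulas $C_n$ with*
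$$
\sum_{k\le n}\gamma_kC_k=a(\Gamma_n+s_n)-b(\Gamma_n)\qquad\text{for all }n.
$$

(b) *Let $(\theta_k,w_k,\nu_k)$ be a sequence of triples starting at $(0,0,0)$. Assume that $\theta_k$ and $w_k\le1$ are nondecreasing, that $\nu_k\in\mathcal M_{w_k}$, and that $\nu_{k+1}-\nu_k$ has cost at most $\theta_{k+1}-\theta_k$. Then there are chains $a,b$ such that*
$$
a(\theta+w)-b(\theta)=\nu
$$
*for every point $(\theta,w,\nu)$ of the polygonal line with these vertices. If $\theta_\infty=\lim\theta_k$ is finite, then also $a(\theta+\lim w_k)-b(\theta)=\lim\nu_k$ for all $\theta\ge\theta_\infty$.*

*Proof.* (a) Put $P_n=\Gamma_n+s_n=\sum_{k\le n}(\gamma_k)_+$ and $P_0=\Gamma_0=0$. Define
$$
C_n=\frac{a(P_n)-a(P_{n-1})}{\gamma_n}\ \text{ if }\gamma_n>0,\qquad C_n=\frac{b(\Gamma_n)-b(\Gamma_{n-1})}{|\gamma_n|}\ \text{ if }\gamma_n<0,
$$
and $C_n=\Pi$ if $\gamma_n=0$. The sum telescopes.

(b) By Lemma 2,
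$$
\nu_{k+1}-\nu_k=(\theta_{k+1}+w_{k+1}-\theta_k-w_k)A_k-(\theta_{k+1}-\theta_k)B_k
$$
with copulas $A_k,B_k$. Let $a,b$ be continuous and piecewise affine with $a(0)=b(0)=0$. Give $a$ slope $A_k$ on $[\theta_k+w_k,\theta_{k+1}+w_{k+1}]$, and give $b$ slope $B_k$ on $[\theta_k,\theta_{k+1}]$. If $\theta_\infty<\infty$, extend these $1$-Lipschitz maps to the ends of their domains by continuity, and then continue both with slope $\Pi$. ∎

The third tool is a standard linear device for matching marginals, with a one-sided estimate. Fix probability densities $g_1,\dots,g_d$ on $I$, and let $G=\bigotimes_j(g_j\lambda)$. For a measure $\xi$ on $I$, let $\xi^{[j]}$ denote the product $G$ with its $j$-th factor replaced by $\xi$. Define
$$
L\eta=\sum_{j=1}^d(\pi_j\eta)^{[j]}-(d-1)\,\eta(I^d)\,G .
$$

**Lemma 4.** *We have $\pi_iL\eta=\pi_i\eta$ for all $i$. If $\eta=\eta'-\eta''$, where $\eta',\eta''\ge0$ have mass at most $\delta$, then $\|L\eta\|\le2d\delta$ and*
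$$
\pi_i\big((L\eta)^\pm\big)\le(\pi_i\eta)^\pm+(d-1)\,\delta\,g_i\lambda .
$$

*Proof.* Put $\xi_j=\pi_j\eta-\eta(I^d)g_j\lambda$. Then
$$
L\eta=(\pi_i\eta)^{[i]}+\sum_{j\ne i}\xi_j^{[j]} .
$$
Each $\xi_j$ has total mass $0$, which gives the first claim. Moreover,
$$
\|\xi_j\|\le\|\eta'\|+\|\eta''\|+\big|\|\eta'\|-\|\eta''\|\big|\le2\delta,
$$
so $\|\xi_j^\pm\|\le\delta$. For $j\ne i$, the $i$-th marginal of $(\xi_j^\pm)^{[j]}$ is $\|\xi_j^\pm\|g_i\lambda$. Both estimates follow. ∎

## 4. Proofs of Theorems A and B

Finding a good approximation of cost $t$ separately for each $t$ is not enough, because the partial sums of a series must extend one another. The next proposition gives approximations that are nested in this sense, with no loss in the parameter $t$.

**Proposition 5.** *Let $Q$ be measure-inducing. There are chains $a,b$ such that*
$$
\big\|\mu_Q-\big(a(1+t)-b(t)\big)\big\|\le(4d+6)\,T(t)\qquad\text{for all }t\ge0 .
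$$

*Proof.* Write $\mu=\mu_Q$ and $K=d+2$. Choose finite Borel versions of the $f_i$, and put
$$
F(x)=\max_if_i(x_i),\qquad h(t)=\sum_i\lambda\{f_i>t\}.
$$
The function $h$ is nonincreasing and right-continuous, it tends to $0$, and $T(t)=\int_t^\infty h$. By (3), $f_i(x_i)>0$ for $\mu^-$-a.e. $x$.

**Step 1: truncation.** For $s\ge0$ define positive measures
$$
\sigma_s=\frac{\mathbf 1_{\{F>s\}}}{1+F}\,\mu^+,\qquad \tau_s=\frac{\mathbf 1_{\{F>s\}}}{F}\,\mu^- .
$$
They decrease as $s$ increases, and
$$
\pi_i\sigma_s\le\lambda,\qquad\pi_i\tau_s\le\lambda,\qquad\|\sigma_s\|\le h(s),\qquad\|\tau_s\|\le h(s).\tag{6}
$$
The marginal bounds follow from (3) and $F(x)\ge f_i(x_i)$. For the mass of $\tau_s$, integrate the inequality
$$
\frac{\mathbf 1_{\{F(x)>s\}}}{F(x)}\le\sum_i\frac{\mathbf 1_{\{f_i(x_i)>s\}}}{f_i(x_i)}
$$
against $\mu^-$. For the mass of $\sigma_s$, add $1$ to each denominator and integrate against $\mu^+$.

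Next put
$$
p_t=\int_t^\infty\sigma_s\,ds=\frac{(F-t)_+}{1+F}\,\mu^+,\qquad q_t=\int_t^\infty\tau_s\,ds=\frac{(F-t)_+}{F}\,\mu^- .
$$
By (6), both have mass at most $T(t)$. The remaining parts
$$
\mu^+-p_t=\min\Big\{1,\frac{1+t}{1+F}\Big\}\mu^+,\qquad \mu^--q_t=\min\Big\{1,\frac tF\Big\}\mu^-
$$
are positive. Using (3) and $F(x)\ge f_i(x_i)$ again, we get
$$
\pi_i(\mu^+-p_t)\le(1+\min\{f_i,t\})\lambda,\qquad \pi_i(\mu^--q_t)\le\min\{f_i,t\}\lambda .\tag{7}
$$

**Step 2: restoring the marginals.** Let $t_1$ be the least $t\ge0$ with $h(t)\le1/K$. Let $u_i$ be the maximum of the densities of $\pi_i\sigma_{t_1}$ and $\pi_i\tau_{t_1}$. By (6), $0\le u_i\le1$ and $\int u_i\le2/K$. Also $\lambda\{f_i>t_1\}\le1/K$. Hence
$$
Z_i:=\int_{\{f_i\le t_1\}}(1-u_i)\,d\lambda\ \ge\ 1-\frac3K=\frac{d-1}K .
$$
Define $L$ using the probability densities $g_i=Z_i^{-1}(1-u_i)\mathbf 1_{\{f_i\le t_1\}}$. They satisfy
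$$
(d-1)\,g_i\le K(1-u_i)\mathbf 1_{\{f_i\le t_1\}}.\tag{8}
$$
Set
$$
\rho_t=p_t-q_t,\qquad \nu_t=\mu-\rho_t+L\rho_t .
$$
By Lemma 4, $\nu_t\in\mathcal M_1$ and
$$
\|\mu-\nu_t\|\le(2d+2)\,T(t).\tag{9}
$$

The function $t\mapsto t-t_1-KT(t)$ is continuous, is nonpositive at $t_1$, and tends to $\infty$. So we may choose $t_2\ge t_1$ with
$$
t_2=t_1+KT(t_2).\tag{10}
$$

**Step 3: $\nu_{t_2}$ has cost at most $t_2$.** Fix $i$. Let $y$ and $z$ be the densities of $\pi_i(\mu^+-p_{t_2})$ and $\pi_i(\mu^--q_{t_2})$. Then $\pi_i\rho_{t_2}$ has density $1-y+z$. We have
$$
\nu_{t_2}^-\le(\mu^--q_{t_2})+(L\rho_{t_2})^- .
$$
By Lemma 4, $\pi_i(\nu_{t_2}^-)$ has a density bounded by
$$
z+(y-1-z)_++(d-1)T(t_2)g_i=\max\{z,y-1\}+(d-1)T(t_2)g_i .
$$
By (7) and (8), this is at most
$$
\min\{f_i,t_2\}+KT(t_2)\mathbf 1_{\{f_i\le t_1\}},
$$
which is at most $t_2$ by (10).

**Step 4: if $t_1\le t\le t'$, then $\nu_{t'}-\nu_t$ has cost at most $t'-t$.** Put $\Delta=t'-t$, $\eta'=p_t-p_{t'}$, $\eta''=q_t-q_{t'}$ and $\eta=\eta'-\eta''$. Then
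$$
0\le\eta'\le\Delta\,\sigma_{t_1},\qquad0\le\eta''\le\Delta\,\tau_{t_1}.
$$
So $\eta'$ and $\eta''$ have mass at most $\Delta/K$. The densities $y$ and $z$ of their $i$-th marginals are at most $\Delta u_i$.

Since $\nu_{t'}-\nu_t=\eta-L\eta$, its negative part is at most $\eta''+(L\eta)^+$. By Lemma 4 and (8), the $i$-th marginal of the latter has a density bounded by
$$
z+(y-z)_++(d-1)\frac\Delta Kg_i\ \le\ \Delta u_i+\Delta(1-u_i)=\Delta .
$$

**Step 5: the chains.** By Step 3 and Lemma 2, $\nu_{t_2}=(1+t_2)A-t_2B$ with copulas $A,B$. Thus $\nu_{t_2}-A=t_2(A-B)$ has cost at most $t_2$. Put $r_0=t_2$, and let $r_{k+1}$ be the least $t\ge r_k$ with $T(t)=T(r_k)/2$. By Step 4, Lemma 3(b) applies to the vertices
$$
(0,0,0),\quad(0,1,A),\quad(r_0,1,\nu_{r_0}),\quad(r_1,1,\nu_{r_1}),\ \dots
$$
Let $a,b$ be the resulting chains, and put $e(t)=\|\mu-a(1+t)+b(t)\|$.

For $r_k\le t\le r_{k+1}$, the measure $a(1+t)-b(t)$ is a convex combination of $\nu_{r_k}$ and $\nu_{r_{k+1}}$. By (9),
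$$
e(t)\le(2d+2)T(r_k)=(4d+4)T(r_{k+1})\le(4d+4)T(t).
$$
If $r_\infty=\lim r_k$ is finite, then $e(t)=0$ for $t\ge r_\infty$, because $\nu_{r_k}\to\mu$.

It remains to treat $0\le t<t_2$. We claim that $t_2-t\le KT(t)$. For $t\ge t_1$ this is immediate from (10). For $t<t_1$ we have $h>1/K$ on $[t,t_1)$, so $t_1-t\le K(T(t)-T(t_1))$. Adding $t_2-t_1\le KT(t_1)$ proves the claim. Since $e$ is $2$-Lipschitz,
$$
e(t)\le e(t_2)+2(t_2-t)\le(2d+2)T(t)+2KT(t)=(4d+6)T(t).\qquad∎
$$

**Proof of Theorem B.** Apply Lemma 3(a) to the chains of Proposition 5. Since
$$
\|a(\Gamma_n+s_n)-a(\Gamma_n+1)\|=|1-s_n|,
$$
we obtain (1).

For (2), let $S=\sum_{k\le n}\gamma_kD_k$. Evaluating on $I^d$ gives $\|\mu_Q-S\|\ge|1-s_n|$. Next, $S\ge-N$, where $N=\sum_{k\le n}(\gamma_k)_-D_k$ is a positive element of $\mathcal M_{\Gamma_n}$. Let $E$ be the intersection of $\{x:f_i(x_i)>\Gamma_n\}$ with the negative set of a Hahn decomposition of $\mu_Q$. By (3),
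$$
(S-\mu_Q)(E)\ge\mu_Q^-(E)-N(E)\ge\int_{\{f_i>\Gamma_n\}}(f_i-\Gamma_n)\,d\lambda .
$$
For some $i$ the last integral is at least $T(\Gamma_n)/d$. ∎

**Proof of Theorem A.** The last assertion is contained in Lemma 1. Convergence in total variation implies uniform convergence of the distribution functions. So condition (1) of the theorem says exactly that $\mu_Q$ exists and $\|\mu_Q-\sum_{k\le n}\gamma_kC_k\|\to0$ for some copulas $C_k$. By Theorem B, this happens if and only if $\mu_Q$ exists, $s_n\to1$ and $T(\Gamma_n)\to0$. By the properties of $T$ noted after Lemma 1, the last condition is equivalent to $\lim\Gamma_n\ge\beta$. ∎

**Remark.** The proof of Proposition 5 uses only that $\mu\in\mathcal M_1$ and that the marginals of $\mu^-$ have densities $f_i$. Applying it to $\eta+(1-c)\Pi$ shows that the total variation closure of the linear span of the $d$-copulas is
$$
\{\eta:\ \eta\in\mathcal M_c\text{ for some }c\in\mathbb R,\text{ and }\pi_i|\eta|\ll\lambda\text{ for all }i\}.
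$$
The other inclusion holds because this set is a closed subspace containing all copulas.

## 5. Proof of Theorem C

For part (1) we follow Stopar's idea [7, §3] of averaging over the strips that carry too much mass. We replace his dyadic selection of strips by a form of F. Riesz's rising sun lemma [6].

**Lemma 6.** *Let $f\in L^1(I)$ with $\int f\le t$. There is an open set $U\subseteq(0,1)$ such that $f$ has mean exactly $t$ on each component of $U$, and $f\le t$ a.e. outside $U$.*

*Proof.* Put
$$
\Phi(x)=\int_0^x(f-t)\,d\lambda,\qquad H(x)=\max\Big\{\Phi(1),\min_{[0,x]}\Phi\Big\},\qquad U=\{\Phi\ne H\}.
$$
The function $H$ is continuous and nonincreasing, and it agrees with $\Phi$ at $0$ and $1$.

If $H(x)<\Phi(x)$, then the running minimum is constant near $x$. If $H(x)>\Phi(x)$, then $H=\Phi(1)$ near $x$. So $H$ is constant on each component of $U$, and $\Phi$ takes equal values at the two endpoints of that component.

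On $I\setminus U$ the function $\Phi=H$ is nonincreasing. Hence $\Phi'\le0$ at every non-isolated point of $I\setminus U$ at which $\Phi'$ exists. ∎

**Proof of (1).** Write $\mu=\mu_Q$. Since $\int f_i=\|\mu^-\|\le t$, Lemma 6 gives a set $U_i$ for each $f_i$. Consider the Markov kernel on $I$ that fixes each point outside $U_i$ and sends each point of a component $J$ of $U_i$ to the uniform distribution on $J$. Let $\mathcal E_i$ act on measures on $I^d$ by applying this kernel in the $i$-th coordinate.

Applied to the measure of a quasi-copula, $\mathcal E_i$ replaces the quasi-copula by its affine interpolant in $x_i$ across each component of $U_i$. The result is again a quasi-copula, for three reasons.

- Along a line parallel to the $i$-th axis, the derivative is replaced on each component by its mean, so it stays in $[0,1]$.
- For fixed $x_i$, the new function is a convex combination of two sections of the old one. So it is nondecreasing and $1$-Lipschitz in each other variable.
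- The boundary conditions persist, because $0,1\notin U_i$ and interpolation preserves affine functions.

Let $\mathcal E=\mathcal E_1\cdots\mathcal E_d$. Then $\mathcal E\mu$ is the measure of a quasi-copula $Q_t$, and $(\mathcal E\mu)^-\le\mathcal E(\mu^-)$. The $i$-th marginal of $\mathcal E(\mu^-)$ has density $t$ on $U_i$ and $f_i\le t$ elsewhere. By Lemma 2, $Q_t=(1+t)A-tB$ with copulas $A,B$.

The operator $\mathcal E$ is a contraction, and it fixes measures concentrated on $\prod_i(I\setminus U_i)$. By (3),
$$
\|\mu-\mathcal E\mu\|\le2\sum_i\int_{U_i}(1+2f_i)\,d\lambda=(2+4t)\sum_i\lambda(U_i).
$$
Finally, $(t-r)\lambda(U_i)=\int_{U_i}(f_i-r)\le\int(f_i-r)_+$. ∎

**Proof of (2).** The hypotheses give $\Gamma_n\to\infty$. The function
$$
\omega(\theta)=\sup\{|1-s_k|:\Gamma_k\ge\theta\}
$$
is nonincreasing and tends to $0$. Choose $\theta_0\ge4\max\{1,\|\mu^-\|\}$ with $\omega(\theta_0)\le1$, and put
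$$
\theta_k=2^k\theta_0,\qquad w_0=0,\qquad w_{k+1}=1-\omega(\theta_k).
$$
Let $\mu_k$ be the measure of the quasi-copula $Q_{\theta_k/4}$ from part (1). Taking $r=\theta_k/8$ there gives
$$
\|\mu-\mu_k\|\le12\,T(\theta_k/8).
$$

The negative part of $w_{k+1}\mu_{k+1}-w_k\mu_k$ is at most $\mu_{k+1}^-+\mu_k^+$. So its cost is at most
$$
\frac{\theta_{k+1}}4+1+\frac{\theta_k}4\le\theta_k=\theta_{k+1}-\theta_k .
$$
Apply Lemma 3(b) to the vertex $(0,0,0)$ followed by the vertices $(\theta_k,w_k,w_k\mu_k)$, $k\ge0$. Then Lemma 3(a) gives copulas $C_n$ with $S_n=a(\Gamma_n+s_n)-b(\Gamma_n)$.

Since $w_0=0$, we have $a=b$ on $[0,\theta_0]$. So if $\Gamma_n<\theta_0$, then $S_n=a(\Gamma_n+s_n)-a(\Gamma_n)$ is $s_n$ times a copula.

Now let $\theta_k\le\Gamma_n<\theta_{k+1}$. The polygonal line contains a point $(\Gamma_n,w,w\mu')$, where $\mu'$ is a convex combination of $\mu_k$ and $\mu_{k+1}$, and
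$$
0\le w_k\le w\le w_{k+1}\le s_n .
$$
Hence $S_n=w\mu'+(s_n-w)C$ for some copula $C$. Quasi-copulas form a convex set, so $S_n$ is $s_n$ times a quasi-copula. Moreover,
$$
\|\mu-S_n\|\le12\,T(\theta_k/8)+(1-w)(\|\mu\|+1)+|1-s_n| .
$$
Here $\theta_k/8\ge\Gamma_n/16$ and $|1-s_n|\le\omega(\Gamma_n/4)$. If $k\ge1$, then also $1-w\le\omega(\theta_{k-1})\le\omega(\Gamma_n/4)$. This proves the stated bound. ∎

## 6. Proof of Theorem D

Necessity follows from Lemma 1. For sufficiency, let $m$ be the common integral of the $\varphi_i$. If $m=0$, take $Q=\Pi$. Otherwise put
$$
\rho=m^{1-d}\bigotimes_i(\varphi_i\lambda),
$$
so that $\pi_i\rho=\varphi_i\lambda$. We shall add to $\Pi$ rapidly oscillating singular measures, one for each piece of $\rho$.

**The pieces.** Up to a null set, partition each set $\{\varphi_i>0\}$ into countably many Borel sets of positive measure. Choose them so that $\varphi_i$ is bounded on each, and each has positive distance from $\{0,1\}$. Enumerate the resulting product sets as $E^1,E^2,\dots$ They are disjoint, and together they carry $\rho$.

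Fix $k$, and write $E^k=E_1\times\dots\times E_d\subseteq[\delta,1-\delta]^d$ with $\delta>0$. Then
$$
\rho|_{E^k}=c\bigotimes_i(\psi_i\lambda),
$$
where $c=\rho(E^k)$ and $\psi_i$ is a bounded probability density that is positive exactly on $E_i$. Let $\Psi_i$ be its distribution function and $\Psi_i^{-1}$ its quantile function.

**The oscillating measures.** Let $N\ge1$ be an integer and let $\varepsilon\in\{0,\frac12\}$. Identify $\mathbb R/\mathbb Z$ with $[0,1)$. Let $Y=(Y_1,\dots,Y_d)$ have the uniform (Haar) distribution on the coset
$$
\{y\in(\mathbb R/\mathbb Z)^d:\ N(y_1+\dots+y_d)=\varepsilon\}.
$$
For each $j$, the coordinates other than $Y_j$ are independent and uniform. Given these coordinates, $Y_j$ is uniform on a coset of $\frac1N\mathbb Z/\mathbb Z$.

Let $\kappa_\varepsilon$ be the law of $(\Psi_i^{-1}(Y_i))_{i\le d}$. Its marginals are $\psi_i\lambda$, and it is concentrated on
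$$
\Big\{x\in E^k:\ N\sum_i\Psi_i(x_i)\in\varepsilon+\mathbb Z\Big\}.
$$
The sets for $\varepsilon=0$ and $\varepsilon=\frac12$ are disjoint. They are null for $\bigotimes_i(\psi_i\lambda)$, and hence Lebesgue-null. Put
$$
\eta_k=c(\kappa_0-\kappa_{1/2})\in\mathcal M_0,\qquad H_k(x)=\eta_k([0,x]).
$$

**The Lipschitz estimate.** Fix $i$, and choose $j\ne i$. Raising the $i$-th coordinate from $x_i$ to $x_i'$ increases $\kappa_\varepsilon([0,x])$ by
$$
\mathbb P\big(\Psi_i(x_i)<Y_i\le\Psi_i(x_i'),\ \ Y_l\le\Psi_l(x_l)\text{ for all }l\ne i\big).
$$
Condition on the coordinates other than $Y_j$, whose joint law does not depend on $\varepsilon$. The numbers of points that two cosets of $\frac1N\mathbb Z/\mathbb Z$ have in $[0,\Psi_j(x_j)]$ differ by at most one. Hence $H_k$ is Lipschitz in $x_i$ with constant at most $c\|\psi_i\|_\infty/N$. Choose $N$ so large that this is at most $2^{-k}\delta^{d-1}$ for every $i$.

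Now fix the coordinates other than $x_i$, and put $z=\prod_{l\ne i}x_l$. There are three cases.

- If $z<\delta^{d-1}$, then $x_l<\delta$ for some $l\ne i$, so $H_k(x)=0$ for all $x_i$.
- If $z>1-\delta$, then $x_l>1-\delta$ for all $l\ne i$, so $H_k(x)=\pi_i\eta_k([0,x_i])=0$ for all $x_i$.
- Otherwise, $\delta^{d-1}\le\min\{z,1-z\}$.

In every case, $x_i\mapsto H_k(x)$ is Lipschitz with constant at most $2^{-k}\min\{z,1-z\}$.

**The quasi-copula.** Since $\sum_k\|\eta_k\|=2m$, we may define $\mu=\Pi+\sum_k\eta_k\in\mathcal M_1$. Its distribution function is
$$
Q(x)=x_1\cdots x_d+\sum_kH_k(x).
$$
It satisfies the boundary conditions. Its difference quotients in $x_i$ lie within $\min\{z,1-z\}$ of $z$, and hence in $[0,1]$. So $Q$ is a quasi-copula.

The measures $\Pi,\eta_1,\eta_2,\dots$ are mutually singular, so $\mu^-=\sum_k\eta_k^-$. Therefore
$$
\pi_i(\mu^-)=\sum_k\pi_i(\rho|_{E^k})=\varphi_i\lambda .
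$$
By Lemma 1, $f_i=\varphi_i$ a.e. ∎

## 7. Two consequences for rates

The coefficients of an expansion can be fixed independently of $Q$, but the rate of convergence cannot.

**Corollary 7.** *Let $d\ge2$, let $(\gamma_n)$ be any real sequence, and let $\delta_n\downarrow0$. There is a measure-inducing $d$-quasi-copula $Q$ such that*
$$
\Big\|\mu_Q-\sum_{k\le n}\gamma_kD_k\Big\|\ge\delta_n
$$
*for all $n$ and all copulas $D_1,\dots,D_n$.*

*Proof.* Take disjoint intervals $J_k\subseteq I$ of length $2^{-k}/(1+\Gamma_k)$. Put $\varphi=\Gamma_k+(\delta_k-\delta_{k+1})/\lambda(J_k)$ on $J_k$, and $\varphi=0$ elsewhere. Then $\int\varphi\le1+\delta_1$, and
$$
\int(\varphi-\Gamma_n)_+\,d\lambda\ge\sum_{k\ge n}(\delta_k-\delta_{k+1})=\delta_n .
$$
Apply Theorem D with all $\varphi_i=\varphi$, and then use (2). ∎

**Example.** In [7, §5], Stopar expands the bivariate quasi-copula of [3, Example 13]. It is an ordinal sum over intervals of length $2^{-n}$. Its $n$-th summand is a $(2n+1)\times(2n+1)$ checkerboard whose cells have mass $0$ or $\pm1/(2n+1)$, with at most $n$ negative cells in each row and column. Thus $f_1,f_2\le n$ on the $n$-th interval, and for integers $t\ge0$,
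$$
T(t)\le2\sum_{n>t}(n-t)2^{-n}=2^{2-t}.
$$
After $N$ blocks of the series in [7], the coefficients sum to $1$, their negative parts sum to $N(N+1)$, and the error has order $N2^{-N}$. With exactly the same coefficients, Theorem B gives an expansion whose error at that point is at most $56\cdot2^{-N(N+1)}$.

I have not tried to optimize the constant $4d+6$. I do not know whether the estimate of Theorem C(1) can be improved to a bound of the form $c_d\,T(t)$.
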